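\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\hat\widehat
\let\tilde\widetilde
\let\phi\varphi

\newcommand\Q{{\mathbf Q}}
\newcommand\Z{{\mathbf Z}}
\newcommand\B{{\mathbf B}}
\newcommand\LL{{\mathbf L}}
\newcommand\UU{{\mathbf U}}
\newcommand\G{{\mathcal G}}
\newcommand\OO{{\mathcal O}}
\newcommand\PP{{\mathcal P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cR{{\mathcal R}}
\newcommand\g{{\mathfrak g}}
\newcommand\Qp{{\Q_p}}
\newcommand\Zp{{\Z_p}}
\newcommand\Cp{{\mathbf C_p}}
\newcommand\Qpbar{{\overline{\Q}_p}}
\newcommand\At{{\tilde{\mathbf A}}}
\newcommand\Bt{{\tilde{\mathbf B}}}
\newcommand\Et{{\tilde{\mathbf E}}}
\newcommand\Gm{{\mathbf G_{\mathrm m}}}
\newcommand\cris{{\mathrm{cris}}}
\newcommand\dR{{\mathrm{dR}}}
\newcommand\st{{\mathrm{st}}}
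\newcommand\la{{\mathrm{la}}}
\newcommand\an{{\mathrm{an}}}
\newcommand\nr{{\mathrm{nr}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Fil{{\mathrm{Fil}}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\hot{\mathbin{\hat\otimes}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\title{Locally analytic vectors in $\B_{\cris}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$ and let $K_\infty/K$ be a $p$-adic Lie extension. The locally analytic vectors attached to $K_\infty$ have been computed in $\Cp$ and in $\B_\dR^+$. In $\mathbf A_{\mathrm{inf}}$ and $\B_\cris^+$, where they govern the existence of theories of finite height, they were only known for a few particular extensions.

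We prove that for every $K_\infty/K$, a locally analytic vector of $\B_\cris^+$ has a unique asymptotic expansion in crystalline periods. When $K_\infty$ is cut out by a de Rham representation, we describe these vectors completely: up to a power of the Frobenius, they are convergent series in crystalline periods and in the Breuil--Kisin variable $[\pi^\flat]$. This variable does not occur if the representation is crystalline or semisimple.

As applications, we determine the abelian extensions for which $\mathbf A_{\mathrm{inf}}$ has nonconstant locally analytic vectors, and we show that a semisimple de Rham representation is potentially crystalline if and only if the corresponding ring $\B_\cris^+$ has a system of analytic coordinates.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$. Many constructions in $p$-adic Hodge theory start from an infinitely ramified extension $K_\infty/K$, and replace the perfect rings of periods of $K_\infty$ by much smaller rings of power series. The variable is $[\varepsilon]-1$ for the cyclotomic extension, a coordinate on the formal group for a Lubin--Tate extension, and $[\pi^\flat]$ for a Kummer extension. All three belong to $\At^+=\mathbf A_{\mathrm{inf}}$, and the theories of Wach modules and of Breuil--Kisin modules depend on this fact.

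For a general $p$-adic Lie extension, the locally analytic vectors are expected to play the role of the small ring. Berger and Colmez computed them in $\Cp$ \cite{BC16}, and Gao, Porat and Poyeton have recently treated $\B_\dR^+$ \cite{GPP26}. The case of overconvergent rings goes back to Berger \cite{Ber16} and Kedlaya \cite{Ked13}. For a $\Zp$-extension, Poyeton \cite{Poy24} related the locally analytic vectors of $\At^\dagger$ to the overconvergent lifts of the field of norms. (It is also asserted there that the anticyclotomic extension has no such lift, but one has since been constructed by Wei \cite{Wei26}. We use neither statement.)

Much less is known about $\At^+$ and $\B_\cris^+$. Here the answer depends on the arithmetic of $K_\infty$. Berger \cite{Ber14} and Poyeton \cite{Poy22a} showed that a lift of finite height of the field of norms, which is a very special locally analytic vector of $\At^+$, essentially only exists for Lubin--Tate extensions. The computations of locally analytic vectors that we know of concern the cyclotomic and Lubin--Tate extensions \cite{Ber16,Poy22b}, the Kummer extension \cite{GP21}, and the anticyclotomic extension of $\Q_{p^2}$, for which only the constants occur \cite{Poy22b}. They rely on explicit variables. In this paper we deal with extensions for which no variable is given, and we explain where the locally analytic vectors come from.

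Let $I_K$ be the inertia group of $K$, let $\Gamma$ be its image in $\Gal(K_\infty/K)$, and let $H$ be the kernel of $I_K\to\Gamma$. Let $F$ be the completion of $\Q_p^\nr$. For $\lambda\in\Q_{\geq0}$, let $\PP_\lambda(K_\infty)$ be the $F$-span of the $x\in(\B_\cris^+)^H$ which generate a finite dimensional $\Qp$-representation of $\Gamma$ and satisfy $\phi^s(x)=p^{s\lambda}x$ for some $s\geq1$. Thus $\PP(K_\infty)=\bigoplus_\lambda\PP_\lambda(K_\infty)$ is spanned by the periods in $\B_\cris^+$ of the representations of $\Gamma$. These periods are obviously locally analytic. Our first result holds for every $p$-adic Lie extension.

\begin{theo}\label{theo asymp}
Let $x\in(\B_\cris^+)^{H}$ be locally analytic for $\Gamma$. There are unique elements $x_\lambda\in\PP_\lambda(K_\infty)$ such that for every $\kappa\geq0$, only finitely many $x_\lambda$ with $\lambda\leq\kappa$ are nonzero and
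\[\Big|\phi^j\Big(x-\sum_{\lambda\leq\kappa}x_\lambda\Big)\Big|=o(p^{-j\kappa})\qquad(j\to+\infty).\]
\end{theo}

We say that $x$ is \emph{flat} if all the $x_\lambda$ vanish. The basic example is $[\pi^\flat]$. Our main result is that, for extensions coming from geometry, the expansion converges and this example accounts for all flat vectors. We write $K(V)$ for the extension cut out by a representation $V$.

\begin{theo}\label{theo main}
Assume that $K_\infty\subset K^\nr(V)$ for a de Rham representation $V$ of $\G_K$, and let $x\in(\B_\cris^+)^{H}$ be locally analytic.
\begin{enumerate}
\item There exist a finite extension $L/K$, a uniformizer $\pi$ of $L$ and $m\geq0$ such that
\[\phi^m(x)=\sum_{a=0}^{\infty}\ \sum_{\lambda\geq0}\ [\pi^\flat]^a\,x_{a,\lambda},\qquad x_{a,\lambda}\in\PP_\lambda\big(L(V,\mu_{p^\infty},\pi^{1/p^\infty})\big).\]
The series converges in a Banach space of analytic vectors, and $x_{0,\lambda}=\phi^m(x_\lambda)$.
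\item If $V$ is potentially crystalline or semisimple, then $\phi^m(x)=\sum_\lambda\phi^m(x_\lambda)$ for $m\gg0$.
\end{enumerate}
\end{theo}

Part (2) applies to every abelian $p$-adic Lie extension, and in particular to every $\Zp$-extension. It has the following consequences for questions of finite height. Let $\nabla_1,\dots,\nabla_d$ be a basis of the Lie algebra of $\Gamma$. By \emph{analytic coordinates} we mean locally analytic vectors $x_1,\dots,x_d$ whose Jacobian $\det(\nabla_ix_j)$ is nonzero.

\begin{theo}\label{theo appl}
\begin{enumerate}
\item Assume that $K_\infty/K$ is abelian. Then $(\At^+)^H$ has a locally analytic vector outside $F$ if and only if $(\B_\cris^+)^H$ has one, if and only if $K_\infty K^\nr$ contains the cyclotomic $\Zp$-extension of $K$.
\item Let $K_\infty=K(V,\mu_{p^\infty})$, where $V$ is semisimple and de Rham. Then $(\B_\cris^+)^H$ has analytic coordinates if and only if $V$ is potentially crystalline. If moreover $K/\Qp$ is unramified and $V$ is semistable, then $(\At^+)^H$ has analytic coordinates if and only if $V$ is crystalline.
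\end{enumerate}
\end{theo}

Let us describe the method. One can view $\B_\cris^+$ as the ring of functions on a disc, which $\phi$ contracts to its center. The points $\theta\circ\phi^i$ tend to the center, and at each of them the Sen operator $\Theta$ kills the locally analytic vectors. Near these points, $\Theta$ therefore behaves as a vector field with a zero, and its flow exists for a long time. A form of Hadamard's three circles inequality carries this information to a whole neighborhood of the center. Since the conjugates of $\Theta$ span the Lie algebra, we find that $\phi$ increases the radius of analyticity. A power of $\phi$ is then compact, and Riesz theory gives theorem \ref{theo asymp}. In the de Rham case, the vector field is linearizable with integer eigenvalues, so that it integrates to an action of $\Gm$. We deduce that the Galois action extends to the whole algebraic monodromy group (theorem \ref{theo group}), and theorem \ref{theo main} follows by evaluating orbit maps at the period matrix.

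We do not determine the flat vectors of the extensions which are not covered by theorem \ref{theo main}. Example \ref{exem} shows that new ones can appear.

\section*{Structure of the paper}
Section 1 introduces the rings of periods and the spaces of analytic vectors. Section 2 contains the three circles inequality. In section 3 we combine it with Taylor expansions at $\theta$ in the style of \cite{BC16}. Theorem \ref{theo asymp} is proved in section 4. Section 5 constructs the action of the monodromy group, and section 6 deduces theorem \ref{theo main} from it. Section 7 gives the applications and the example.

\section*{Notations}
The prime $p$ is arbitrary. We let $\G_K=\Gal(\Qpbar/K)$ and we let $\chi$ be the cyclotomic character. The extension $K_\infty/K$ is Galois and its group is a $p$-adic Lie group. The symbols $I_K,\Gamma,H,F$ are as above, $\sigma$ is the Frobenius of $F$, and $\g=\mathrm{Lie}\,\Gamma$ has dimension $d$. The letter $C$ denotes a constant which may change from line to line. Unadorned tensor products are over $\Qp$, and $\phi$ acts on them through the ring of periods.

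\section{Rings of periods and their analytic vectors}

\subsection{Some rings of $p$-adic periods}
Let $\Et^+$ be the tilt of $\OO_{\Cp}$, with the valuation $v$ such that $v(p^\flat)=1$. Let $\At^+=W(\Et^+)$ and $\Bt^+=\At^+[1/p]$. The kernel of $\theta:\At^+\to\OO_{\Cp}$ is generated by $\xi=p-[p^\flat]$. For $r>0$, set
\[\Big|\sum_kp^k[x_k]\Big|_r=\max_kp^{-k-v(x_k)/r}.\]
These norms are multiplicative and Galois invariant, they increase with $r$ on $\Bt^+$, and $|\phi(x)|_r=|x|_{r/p}$. Let $\Bt^{[0,r]}$ be the completion of $\Bt^+$ for $|\cdot|_r$, and let $\Bt^{[r,s]}$ be the completion of $\Bt^+[1/[p^\flat]]$ for $\max(|\cdot|_r,|\cdot|_s)$. These are the rings of \cite[\S2]{Ber02} and \cite{FF18}, with the radii normalized so that $\theta$ has radius $1$. The restriction maps between them are injective, and $\Bt^{[0,r]}\to\Bt^{[r,r]}$ is an isometry.

We shall work with
\[\B=\Bt^{[0,p]},\qquad|\cdot|=|\cdot|_p.\]
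There are continuous maps $\phi:\B_\cris^+\to\B$ and $\B\subset\B_\cris^+$, so it is enough to prove our theorems for $\B$. Note that $|\phi(x)|=|x|_1\leq|x|$.

\begin{lemm}\label{lemm div}
Let $0\neq\varpi\in\Et^+$ and $x\in\Bt^{[0,r]}$. Assume that for every $\gamma<1$ we have $|x|_{r'}=O(|[\varpi]|_{r'}^\gamma)$ along a sequence $r'\to0$. Then $x\in[\varpi]\Bt^{[0,r]}$.
\end{lemm}
\begin{proof}
Write $x=\sum_nx_n$ with $x_n=\sum_kp^k[x_{n,k}]\in\Bt^+$ and $|x_n|_r\to0$. The terms with $v(x_{n,k})<v(\varpi)$ form a $p$-adically convergent series. Hence $x=y+[\varpi]z$ with $y=\sum p^k[y_k]\in\Bt^+$ and $z\in\Bt^{[0,r]}$. The element $y$ satisfies the same bounds as $x$, and these force $v(y_k)\geq v(\varpi)$ for all $k$.
\end{proof}

We also need the convergent de Rham periods, as in \cite{Wie23}. For $N\geq1$, let $\Lambda_N\subset\B_\dR^+$ be the ring of the sums $\sum_{k\geq0}a_k(\xi/p^N)^k$ with $a_k\in\At^+$. It is Galois stable and $p$-adically separated and complete, and the kernel of $\theta$ on $\Lambda_N$ is generated by $\xi/p^N$. Let $\LL_N=\Lambda_N[1/p]$, let $|\cdot|_{(N)}$ be the $p$-adic norm whose unit ball is $\Lambda_N$, and let $\LL=\bigcup_N\LL_N$. As $[p^\flat]/p$ is a unit of $\Lambda_N$, we have continuous maps $\B\to\Bt^{[1,1]}\to\LL_N$.

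\begin{lemm}\label{lemm L}
If $x\in\LL$, then $\lim_N|x|_{(N)}\leq p|\theta(x)|$, and $x$ is a unit if $\theta(x)\neq0$. For $N\gg0$, division by $t$ is a bounded map $\LL_N\cap\ker\theta\to\LL_N$. We have $\Qpbar\subset\LL$ and $\B_\st\subset\LL[1/t]$.
\end{lemm}
\begin{proof}
Write $x=a+\xi y$, where $y\in\LL$ and $a\in\Bt^+$ has $p$-adic norm at most $p|\theta(x)|$. The first claim follows because $|\xi|_{(N)}\leq p^{-N}$. It shows that the geometric series, the logarithm and Newton's method converge in $\LL_N$ for $N\gg0$ as soon as their error term lies in $\ker\theta$. This gives the other claims, since $\theta(t/\xi)\neq0$.
\end{proof}

\subsection{Analytic vectors}
Choose a $\G_K$-stable Lie lattice $\g_0\subset\g$, small enough for the $\Gamma_n=\exp(p^n\g_0)$ to be open subgroups of $\Gamma$. Let $\nabla_1,\dots,\nabla_d$ be a basis of $\g_0$. If $w=(i_1,\dots,i_k)$ is a word, we let $|w|=k$ and $\nabla_w=\nabla_{i_1}\cdots\nabla_{i_k}$.

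Let $W$ be a Banach algebra on which $I_K$ acts by isometries. We let $W_n$ be the set of locally analytic vectors $x\in W^H$ such that
\[\|x\|_n=\sup_wp^{-n|w|}\,|\nabla_wx|<\infty\]
and $\exp(Y)\cdot x=\sum_kY^kx/k!$ for all $Y\in p^{n+2}\g_0$. It is a Banach algebra, on which $\nabla_i$ has norm at most $p^n$, and $\Gamma$ acts equicontinuously on the image in $W$ of its unit ball. The increasing union of the $W_n$ is the ring $W^{H,\la}$ of locally analytic vectors, and $\|x\|_n=|x|$ for $n\gg0$ if $x\in W^{H,\la}$. A locally analytic vector which is invertible in $W$ has a locally analytic inverse. We refer to \cite[\S2]{BC16} for these facts.

We let $E_n=\B_n$. It is an $F$-Banach algebra, on which $\G_K$ acts by semilinear isometries and $\phi$ is injective of norm at most $1$. We write $\PP_\lambda$ and $\PP$ for $\PP_\lambda(K_\infty)$ and $\PP(K_\infty)$.

\begin{lemm}\label{lemm P}
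If $x\in\B^H$ generates a finite dimensional $\Qp$-representation of $\Gamma$, then $x\in\PP$. If $0\neq x\in\bigoplus_{\lambda\leq\kappa}\PP_\lambda$, then $p^{j\kappa}|\phi^j(x)|$ does not tend to $0$.
\end{lemm}
\begin{proof}
If $W$ is the representation generated by $x$, then $\mathrm{Hom}_{I_K}(W,\B)$ is a finite dimensional $F$-vector space on which $\phi$ is injective. The first claim follows from the Dieudonn\'e--Manin theorem. The second one holds in any isocrystal with slopes at most $\kappa$.
\end{proof}

\section{A three circles inequality}

Let $L$ be a finite extension of $\Qp$ contained in $\LL_N$, and let $\iota:L\otimes\B\to\LL_N$ be the multiplication map. The next proposition says that a function which is small around the points $\theta\circ\phi^i$ is almost as small around the center.

\begin{prop}\label{prop circles}
For every $0<\eta<1$, there exist $m$ and $C$ such that for all $x\in L\otimes\B$,
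\[|\phi^m(x)|\leq C\Big(\sup_{i\geq0}|\iota\phi^i(x)|_{(N)}\Big)^{1-\eta}|x|^\eta.\]
\end{prop}
\begin{proof}
Let $L_0=L\cap F$, let $f=[L_0:\Qp]$, and let $\pi_L$ be a uniformizer of $L$. The norms $|\cdot|_r$ extend to multiplicative norms on $L\otimes_{L_0}\B$. The kernel of $\theta$ on this ring is generated by $\xi_L=\pi_L-[\pi_L^\flat]$, which is a uniformizer of $\B_\dR^+$, and $\beta=|\xi_L|_1/|\xi_L|_p$ is less than $1$.

Let $y\in L\otimes_{L_0}\B$ and $\epsilon=|y|_{(N)}$. For each $k\geq0$ there is $a\in\Bt^+$ with $y-a\in\Fil^k\B_\dR^+$ and $|a|_p\leq\epsilon p^{Nk}$. Then $\xi_L^k$ divides $y-a$, so that
\begin{equation}\label{eq schwarz}
|y-a|_1\leq\beta^k|y-a|_p.
\end{equation}
Hence $|y|_1\leq\max(\epsilon p^{Nk},\beta^k|y|_p)$. Choosing the best $k$, we get $|y|_1\leq C\epsilon^\alpha|y|_p^{1-\alpha}$, with $\alpha>0$ and $C$ independent of $y$.

The ring $L\otimes\B$ is a product of $f$ factors which $\phi$ permutes cyclically, and $\iota$ factors through one of them, namely $L\otimes_{L_0}\B$. Apply the above to the components of $x,\phi(x),\dots,\phi^{f-1}(x)$ in this factor. If $S$ is the supremum in the statement, we find $|\phi^f(x)|\leq CS^\alpha|x|^{1-\alpha}$. Since $S$ does not increase when $x$ is replaced by $\phi^f(x)$, we can iterate:
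\[|\phi^{fj}(x)|\leq(C^{1/\alpha}S)^{1-(1-\alpha)^j}|x|^{(1-\alpha)^j}.\]
As $S\leq C|x|$, any $j$ with $(1-\alpha)^j\leq\eta$ will do.
\end{proof}

A bounded map of $F$-Banach spaces is \emph{compact} if for every $\epsilon>0$ it has norm at most $\epsilon$ on a closed subspace of finite codimension. Since $F$ is discretely valued, this is the same as being a limit of maps of finite rank. It is also equivalent to the image of the unit ball being \emph{compactoid}, that is, within distance $\epsilon$ of a finite dimensional subspace for every $\epsilon>0$.

\begin{prop}\label{prop ascoli}
The map $x\mapsto\phi(x)$, from $E_n$ to $\B$, is compact.
\end{prop}
\begin{proof}
Give $\B_\dR^+/\Fil^k$ the norm whose unit ball is the image of $\At^+$. We show by induction on $k$ that a bounded subset $S$ of this space on which $I_K$ acts equicontinuously is compactoid. Let $S\subset\B_\dR^+/\Fil^{k+1}$ and $\epsilon>0$. By induction, each element of $S$ is within $\epsilon$ of a sum $y+zt^k$, where $y$ stays in a bounded subset of a finite dimensional subspace and $z$ stays in a bounded subset of $\Cp$. A small enough open subgroup of $I_K$ moves all these $z$ by at most $C\epsilon$, with $C$ depending only on $k$. By Ax's theorem \cite{Ax70}, they are within $C\epsilon$ of a fixed finite extension of $F$. This completes the induction.

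Thus $E_n\to\B_\dR^+/\Fil^k$ has norm at most $\epsilon$ on a closed subspace of finite codimension. By \eqref{eq schwarz} for $L=\Qp$, we have $|\phi(x)|=|x|_1\leq\max(\epsilon,\beta^k)\|x\|_n$ on this subspace.
\end{proof}

\section{Taylor expansions and the Sen operator}

From now on, except in the proof of theorem \ref{theo asymp} and in \S7, we assume that $K_\infty$ contains $K(\mu_{p^\infty})$. Let $\Theta\in\Cp\otimes\g$ be the Sen operator, normalized by $d\chi(\Theta)=1$. We use two results about it.
\begin{itemize}
\item No proper $\Qp$-subspace $\mathfrak h$ of $\g$ satisfies $\Theta\in\Cp\otimes\mathfrak h$ \cite[Thm.~11]{Sen80}.
\item The operator $\Theta$ kills the locally analytic vectors of $\mathbf C_p^H$ (see \cite[\S6]{BC16}, and \cite[\S3]{GPP26} for a base field with perfect residue field).
\end{itemize}
Let $\G_{\Qp}$ act on $\Cp\otimes\g$ through $\Cp$. A stable $\Cp$-subspace is defined over $\Qp$, so the first result gives $\tau_1,\dots,\tau_d\in\G_{\Qp}$ such that
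\begin{equation}\label{eq basis}
\tau_1\Theta,\dots,\tau_d\Theta\text{ is a basis of }\Cp\otimes\g.
\end{equation}

Let $\cA=\bigcup_{N,n}(\LL_N)_n$ and $\g'=\ker(d\chi)$. By lemma \ref{lemm L}, an element $x$ of $\cA$ is a unit if $\theta(x)\neq0$, and division by $t$ is bounded on $(\LL_N)_n\cap\ker\theta$ for $N,n\gg0$. Let $(V,\rho)$ be a faithful representation of $\Gal(K_\infty/K)$. There is a matrix $M$, invertible over $\cA$, such that
\begin{equation}\label{eq M}
Y(M)=-d\rho(Y)\,M\qquad(Y\in\g').
\end{equation}
Indeed, take the matrix expressing a basis of the overconvergent cyclotomic $(\phi,\Gamma)$-module of $V$ \cite{CC98} in a basis of $V$, and apply $\phi^{-m}$ with $m\gg0$. The result is invertible over $\Bt^{[1,1]}$, and it is locally analytic because the cyclotomic Galois group acts locally analytically on this module \cite[\S5.1]{Ber02}.

By \eqref{eq M}, we can choose entries $z_2,\dots,z_d$ of $M$ whose derivatives along a basis of $\g'$ form a matrix which is invertible modulo $\ker\theta$, hence over $\cA$. Let $\partial_2,\dots,\partial_d\in\cA\otimes\g'$ be the dual derivations. Choose $Y_1\in\g$ with $d\chi(Y_1)=1$, and let $D=Y_1-\sum_{j\geq2}Y_1(z_j)\partial_j$. Both $\theta(D)$ and $\Theta$ kill the $\theta(z_j)$ and are sent to $1$ by $d\chi$, so they are equal. It follows that $D(\cA)\subset t\cA$. Let $z_1=t$ and $\partial_1=t^{-1}D$.

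The derivations $\partial_1,\dots,\partial_d$ are bounded on $(\LL_N)_n$ for $N,n\gg0$. They satisfy $\partial_iz_j=\delta_{ij}$, and $Y=\sum_jY(z_j)\partial_j$ for $Y\in\g$. They commute, because $[\partial_i,\partial_j]$ is a combination of the $\partial_k$ which kills all the $z_k$. Let $y=\theta(z)\in\mathbf C_p^d$ and, for $x\in\cA$, let
\[\Phi_x(Z)=\sum_{\alpha}\theta(\partial^\alpha x)\frac{(Z-y)^\alpha}{\alpha!}.\]
The map $x\mapsto\Phi_x$ is a ring homomorphism, and $\Phi_{Yx}=\vec Y\,\Phi_x$, where
\[\vec Y=\sum_j\Phi_{Y(z_j)}\frac{\partial}{\partial Z_j}.\]
We extend $\Phi$ and the Lie algebra homomorphism $Y\mapsto\vec Y$ by linearity. The vector field $\vec\Theta$ vanishes at $y$. For $\delta\in p^{\Z}$, let $\UU(\delta)$ be the closed polydisc with center $y$ and radius $\delta$.

\begin{prop}\label{prop key}
For every $n$, there is $\delta_n$ such that the $\vec\nabla_i$ converge on $\UU(\delta_n)$ and such that $\Phi:E_n\to\OO(\UU(\delta_n))$ is defined and bounded. Moreover, if $\delta\leq\delta_n$, if $L/\Qp$ is finite and if $0<\eta<1$, there exist $m$ and $C$ such that for all $x\in L\otimes E_n$,
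\[|\phi^m(x)|\leq C\Big(\sup_{i\geq0}\|\Phi_{\phi^i(x)}\|_{\UU(\delta)}\Big)^{1-\eta}|x|^\eta.\]
\end{prop}
\begin{proof}
Fix $N_1$ and $n_1\geq n$ such that the $\partial_j$ are bounded on $(\LL_{N_1})_{n_1}$. For $x$ in this space, $\partial^\alpha x$ has norm at most $C^{|\alpha|}\|x\|$. This gives the first claim. The same bound holds in $(\LL_N)_{n'}$ for $N\geq N_1$ and $n'\geq n_1$, as the norms only decrease.

Choose $y'\in(K_\infty K^\nr)^d$ close to $y$, and let $b=z-y'$. By lemma \ref{lemm L}, we can choose $y'$, then $N$, then $n'$, so that the $b_j$ are as small as we wish in $(\LL_N)_{n'}$, and in particular of norm less than $\delta$. For $x\in E_n$, the series
\[c_\alpha=\sum_{\gamma}\frac{(-b)^\gamma\,\partial^{\alpha+\gamma}x}{\alpha!\,\gamma!}\]
then converge in $(\LL_N)_{n'}$, and $x=\sum_\alpha c_\alpha b^\alpha$. The $c_\alpha$ are killed by the $\partial_j$, hence by $\g$, so they are fixed by $\Gamma_{n'+2}$. They therefore lie in a finite extension $F'$ of $F$ which does not depend on $x$. Applying $\theta$ shows that $c_\alpha$ is the Taylor coefficient of $\Phi_x$ at $y'$.

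By linearity, for $x\in L\otimes E_n$ we get $\iota(x)=\sum c_\alpha b^\alpha$ with $c_\alpha\in LF'$ and $|c_\alpha|\leq\delta^{-|\alpha|}\|\Phi_x\|_{\UU(\delta)}$. Increase $N$ so that $L\subset\LL_N$. All norms on the finite dimensional $F$-vector space $LF'$ are equivalent, so $|\iota(x)|_{(N)}\leq C\|\Phi_x\|_{\UU(\delta)}$. We conclude by proposition \ref{prop circles}.
\end{proof}

\section{Compactness of the Frobenius and asymptotic expansions}

We first prove that the Frobenius increases the radius of analyticity.

\begin{prop}\label{prop radius}
There exists $n_0$ with the following property. For every $n$, there exist $m$ and $C$ such that $|\nabla_w\phi^m(x)|\leq Cp^{n_0|w|}\|x\|_n$ for all words $w$ and all $x\in E_n$.
\end{prop}
\begin{proof}
We norm $\Cp\otimes\g$ using the lattice $\g_0$. Since $\vec\Theta$ vanishes at $y$, there is $c_0\geq\max(1,|\Theta|)$ such that $\vec\Theta$ has norm at most $c_0$ on $\OO(\UU(\delta))$ for every small enough $\delta$. The constant $c_0$ does not depend on $n$.

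Now fix $n$ and such a $\delta\leq\delta_n$. Choose a finite Galois extension $L/\Qp$ and $X\in L\otimes\g$ so close to $\Theta$ that $|X|\leq c_0$ and that $\vec X$ has norm at most $c_0$ on $\OO(\UU(\delta))$. We have
\[\nabla_wX^k=\sum_j\binom kjX^{k-j}(-\ad X)^j(\nabla_w),\]
and $(\ad X)^j(\nabla_w)$ is a combination of words of length $|w|$ with coefficients bounded by $c_0^j$. For $x\in L\otimes E_n$, we get
\[\|\Phi_{\phi^i\nabla_wX^kx}\|_{\UU(\delta)}\leq Cc_0^k\,p^{n|w|}\|x\|_n,\qquad|\nabla_wX^kx|\leq(c_0p^n)^kp^{n|w|}\|x\|_n.\]
Proposition \ref{prop key} with $\eta=1/(n+2)$ gives $m$ such that $\phi^mX^k$ has norm at most $C(pc_0)^k$ on $L\otimes E_n$ for all $k$. Letting $\tau_i$ act on $L$, we get the same bound for $X_i=\tau_iX$. Since $\phi$ commutes with $\g$,
\[\|\phi^{md}X_1^{k_1}\cdots X_d^{k_d}x\|_n\leq C(pc_0)^{k_1+\dots+k_d}\|x\|_n.\]

By \eqref{eq basis} there are $a,a'\in\Zp\setminus\{0\}$, independent of $n$, such that the $\OO_{\Cp}$-span of the $a\,\tau_i\Theta$ is a Lie algebra containing $a'\g_0$. If $X$ is close enough to $\Theta$, the $aX_i$ are also a basis of it. By the Poincar\'e--Birkhoff--Witt theorem, $(a')^{|w|}\nabla_w$ is an integral combination of ordered monomials of degree at most $|w|$ in the $aX_i$. Any $n_0$ with $p^{n_0}\geq pc_0/|a'|$ is therefore suitable.
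\end{proof}

\begin{coro}\label{coro compact}
If $n>n_0$, then a power of $\phi$ is compact on $E_n$.
\end{coro}
\begin{proof}
Let $m$ be as in proposition \ref{prop radius}. The norm $\|\phi^{m+1}(x)\|_n$ is the supremum of the seminorms $p^{-n|w|}|\phi(\nabla_w\phi^mx)|$. All but finitely many of them are at most $\epsilon\|x\|_n$. Each of the others is at most $\epsilon\|x\|_n$ on a closed subspace of finite codimension, by proposition \ref{prop ascoli}.
\end{proof}

\begin{prop}\label{prop riesz}
Let $n>n_0$ and $\kappa\geq0$. Then $E_n=E_n^{\leq\kappa}\oplus E_n^{>\kappa}$, where
\begin{align*}
E_n^{>\kappa}&=\{x\in E_n:\ p^{j\kappa}\|\phi^j(x)\|_n\to0\},\\
E_n^{\leq\kappa}&=\Big\{x\in\bigcap\nolimits_j\phi^j(E_n):\ \limsup\nolimits_j\|\phi^{-j}(x)\|_n^{1/j}\leq p^\kappa\Big\}.
\end{align*}
The first space is closed. The second one is finite dimensional over $F$ and is contained in $\bigoplus_{\lambda\leq\kappa}\PP_\lambda$.
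\end{prop}
\begin{proof}
Choose $m\geq1$ such that $\phi^m$ is compact and such that some $g\in\G_K$ acts on $F$ by $\sigma^m$. Then $U=\phi^mg^{-1}$ is compact and $F$-linear. By Riesz theory \cite[\S7]{Ser62}, $E_n$ is the direct sum of two closed subspaces stable under $U$. The first is finite dimensional and the eigenvalues of $U$ on it have absolute value at least $p^{-m\kappa}$. On the second, $U$ has spectral radius less than $p^{-m\kappa}$. As $g$ is an isometry commuting with $\phi$, these subspaces are $E_n^{\leq\kappa}$ and $E_n^{>\kappa}$.

This description shows that $E_n^{\leq\kappa}$ is stable under $\phi$ and $\Gamma$, and that it is an isocrystal with slopes in $[0,\kappa]$. Its part of slope $\lambda$ is spanned by the solutions of $\phi^s(x)=p^{s\lambda}x$ for some $s$, and these form a finite dimensional $\Qp$-representation of $\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo asymp}]
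Uniqueness follows from lemma \ref{lemm P}. If $K_\infty$ contains $K(\mu_{p^\infty})$, we take $n>n_0$ with $x\in E_n$, and we let the $x_\lambda$ be the isoclinic components of the projections of $x$ to the spaces $E_n^{\leq\kappa}$. In general, we apply this to $K_\infty(\mu_{p^\infty})$. By uniqueness the $x_\lambda$ are fixed by $H$, so they belong to $\PP_\lambda(K_\infty)$.
\end{proof}

The expansion is compatible with products and with the action of $\g$. The flat vectors of $E_n$ form the closed subspace $\bigcap_\kappa E_n^{>\kappa}$.

\section{The action of the monodromy group}

In this section and the next, $(V,\rho)$ is a de Rham representation having $\Qp(1)$ as a direct summand, and $K_\infty=K(V)$. It suffices to prove theorem \ref{theo main} in this case, and we may replace $K$ by a finite extension. We can thus assume that $V$ is semistable \cite{Ber02}, that it is crystalline if it is potentially so, and that the Zariski closure $G$ of $\Gamma$ in $\mathrm{GL}(V)$ is connected. The Lie algebra of $G$ is $\g$ \cite{Sen73}, and $\Theta$ is the derivative of the Hodge--Tate cocharacter $\mu:\Gm\to G_{\Cp}$.

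Fix a large $n>n_0$ and let $E=\Cp\hot E_n$. The exponential series defines an analytic representation $\cR$ on $E$ of the affinoid subgroup of $G^\an$ with Lie lattice $p^{n+2}\g_0$. Our goal is to continue $\cR$ analytically. Let $S_k(T)=\prod_{|j|\leq k}(T-j)$.

\begin{prop}\label{prop torus}
For every $\epsilon>0$, there exist $m$ and $C$ such that $\phi^mS_k(\Theta)$ has norm at most $C\epsilon^k$ on $E$ for all $k$.
\end{prop}
\begin{proof}
We first linearize $\vec\Theta$. Take a basis of $\mathbf D_\dR(V)$ adapted to the filtration, and divide its elements by powers $t^{h_j}$ to get a basis of $\B_\dR^+\otimes V$. By lemma \ref{lemm L}, its matrix $M$ is invertible over $\LL$. We have
\[g(M)=\rho(g)^{-1}M\,\mathrm{diag}(\chi(g)^{-h_j}),\]
so we can use this matrix in \eqref{eq M}. The $\Cp$-span of $1$, $\Phi_t$ and the $\Phi_{M_{ij}}$ is a quotient of an algebraic representation of $G$ as a $\g$-module. Hence $\vec\Theta$ is diagonalizable on it, with integer eigenvalues. The subspace of the functions vanishing at $y$ is stable under $\vec\Theta$ and contains the $Z_j-y_j$. It therefore contains local coordinates $\zeta_1,\dots,\zeta_d$ at $y$ such that
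\[\vec\Theta=\sum_jm_j\zeta_j\frac\partial{\partial\zeta_j},\qquad m_j\in\Z.\]
Let $h\geq1$ bound the $|m_j|$. The operator $S_k(\vec\Theta)$ multiplies $\zeta^\alpha$ by an integer, which is zero if $|\alpha|\leq k/h$. Choose polydiscs $U'\subset U''\subset\UU(\delta_n)$ centered at $y$ in the coordinates $\zeta$, whose radii have ratio at most $\epsilon^h$. Then $S_k(\vec\Theta):\OO(U'')\to\OO(U')$ has norm at most $\epsilon^k$.

If $Y\in\Cp\otimes\g$ is small, then $\exp(\vec Y)$ is an isometry of $\OO(U')$ and of $\OO(U'')$, and $\exp(Y)$ is an isometry of $E$. The same bound then holds for $X=\exp(\ad Y)\Theta$. The conjugacy class of $\mu$ is defined over $\Qpbar$, so its algebraic points are dense, and we can choose $Y$ such that $X\in L\otimes\g$ with $L/\Qp$ finite.

Take $\delta$ with $\UU(\delta)\subset U'$, and $n'\geq n$ such that the $\vec\nabla_i$ have norm at most $p^{n'}$ on $\OO(\UU(\delta))$. For $x\in L\otimes E_n$ and $x'=S_k(X)x$, we have
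\[\|\Phi_{\phi^i\nabla_wx'}\|_{\UU(\delta)}\leq C\epsilon^kp^{n'|w|}\|x\|_n,\qquad|\nabla_wx'|\leq(c_0p^n)^{2k+1}p^{n'|w|}\|x\|_n,\]
where $c_0$ is as in \S4. Proposition \ref{prop key} with $\eta=1/2$ gives $m$, independent of $k$, such that $\|\phi^m(x')\|_{n'}\leq C(c_0p^n\sqrt\epsilon)^k\|x\|_n$. By proposition \ref{prop radius} for $n'$, the same bound holds for $\|\phi^m(x')\|_n$ once $m$ is increased. It remains to conjugate by $\exp(Y)$ and to rename $\epsilon$.
\end{proof}

\begin{defi}
Let $S$ be a smooth connected variety over $\Cp$ with a base point $s_0$, and let $\psi:S\to G_{\Cp}$ be a morphism with $\psi(s_0)=1$. We say that $\psi$ is \emph{entire} if, for every connected quasi-compact open $\Omega\subset S^\an$ containing $s_0$, there is $m$ such that the germ of $\phi^m\cR\circ\psi$ at $s_0$ extends to an analytic map $\Omega\to\mathrm{End}(E)$.
\end{defi}

Such an extension is unique and commutes with $\phi$. Every quasi-compact open subset of $S^\an$ lies in a connected one. Entire morphisms are therefore stable under composition with pointed morphisms $S'\to S$. They are also stable under pointwise products and under the action of $\G_{\Qp}$.

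\begin{lemm}\label{lemm entire}
\begin{enumerate}
\item The cocharacters $\tau\mu$, for $\tau\in\G_{\Qp}$, are entire.
\item If $\psi$ is entire and $g\in G(\Cp)$, then $g\psi g^{-1}$ is entire.
\item Let $\lambda$ be an entire cocharacter, and let $e\in\Cp\otimes\g$ satisfy $\Ad\lambda(a)e=a^je$ with $j\neq0$. Then $s\mapsto\exp(se)$ is entire on $\mathbf A^1$.
\end{enumerate}
\end{lemm}
\begin{proof}
Gauss's interpolation formula is the identity, in $\Q[T][\![a-1]\!]$,
\[a^T=1+\sum_{k\geq1}\frac{(T-k)S_{k-1}(T)}{(2k)!}\frac{(a-1)^{2k}}{a^k}+\sum_{k\geq0}\frac{S_k(T)}{(2k+1)!}\frac{(a-1)^{2k+1}}{a^k}.\]
Substitute $T=\Theta$ and multiply by $\phi^m$. By proposition \ref{prop torus}, the series converges on any given annulus $R^{-1}\leq|a|\leq R$ if $m\gg0$. This proves (1).

By \eqref{eq basis}, the product $\mathbf G_{\mathrm m}^d\to G$ of the $\tau_i\mu$ is dominant. Multiplying two copies of it, we get a surjective morphism $\omega:\mathbf G_{\mathrm m}^{2d}\to G$ such that $\omega$ and $a\mapsto\omega(a)^{-1}$ are entire. Hence $(a,s)\mapsto\omega(a)\psi(s)\omega(a)^{-1}$ is entire. The Taylor coefficients at $s=s_0$ of its continuation are analytic functions of $a$. Near $a=1$, they agree with those of $s\mapsto\phi^m\cR(\omega(a)\psi(s)\omega(a)^{-1})$, which are regular functions of $a$. They thus agree for all $a$, and we get (2) by choosing $a$ with $\omega(a)=g$.

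Let $\cR_m(a)$ be the continuation of $\phi^m\cR(\lambda(a))$ to a large annulus. We have $\cR_m(a)\,e^k\,\cR_m(a^{-1})=a^{jk}\phi^{2m}e^k$ near $1$, hence on this annulus. So $\|\phi^{2m}e^k\|\leq C|a|^{-jk}\|e\|^k$, where $|a|^j$ is as large as we wish. This proves (3).
\end{proof}

\begin{theo}\label{theo group}
There is a central isogeny $\tilde G\to G$ of connected groups over $\Qp$ which is entire, and to which $\mu$ lifts.
\end{theo}
\begin{proof}
Write $G_{\Cp}=U\rtimes G_0$, with $U$ unipotent and $G_0$ reductive, and let $T$ be a maximal torus of $G_0$. Let $X\subset X_*(T)$ be the subgroup generated by the cocharacters which are conjugate to some $\tau\mu$. Its elements are entire by lemma \ref{lemm entire}. It is stable under the Weyl group, so $X\otimes_\Z\Q$ comes from a maximal torus of a normal subgroup of $G_0$. By \eqref{eq basis}, no proper closed normal subgroup of $G_{\Cp}$ contains all the $\tau\mu$. Hence $X$ has finite index in $X_*(T)$, and $G_{\Cp}$ has no quotient $\mathbf G_{\mathrm a}$. In particular, $s\mapsto\exp(se)$ is entire for every vector $e$ of nonzero weight under $T$.

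The root subgroups $u_{\pm\alpha}$ of $G_0$ are therefore entire. If $a=1+ss'\neq0$, then
\[\alpha^\vee(a)=u_{-\alpha}(-s'/a)\,u_\alpha(s)\,u_{-\alpha}(s')\,u_\alpha(-s/a).\]
So $(s,s')\mapsto\alpha^\vee(1+ss')$ is entire. Fixing a small $s'\neq0$, we see that the coroot $\alpha^\vee$ is entire. Let $\tilde G\to G$ be the central isogeny whose maximal torus $\tilde T$ has for cocharacters the subgroup generated by $X$ and the coroots. It is defined over $\Qp$, since it corresponds to the subgroup of $\pi_1(G)$ generated by the Galois orbit of $\mu$. The cocharacter $\mu$ lifts to it, and $\tilde T\to G$ is entire.

Next, write $\mathrm{Lie}\,U=\mathfrak v\oplus[\mathrm{Lie}\,U,\mathrm{Lie}\,U]$ as a $G_0$-module. As there is no quotient $\mathbf G_{\mathrm a}$, the module $\mathfrak v$ has no invariants, so it is spanned by conjugates of vectors of nonzero weight. We get morphisms $\psi:\mathbf A^1\to U$, entire together with $s\mapsto\psi(s)^{-1}$, which induce a basis of $U/[U,U]$. Taking iterated commutators $s\mapsto g\psi(s)g^{-1}\psi(s)^{-1}$ with $g\in U(\Cp)$, we get such morphisms for each quotient of the lower central series of $U$. Their product is an isomorphism $\mathbf A^{\dim U}\to U$, so $U\to G$ is entire.

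The big cell $U\,U^-\tilde T\,U^+$ of $\tilde G$, where $U^\pm$ are the products of the positive and of the negative root subgroups, is thus entire. It contains a Borel subgroup, so finitely many of its conjugates cover $\tilde G$. The continuations to two conjugates agree where both are defined, because the intersection of the conjugates is connected and contains $1$. They glue, and this proves the theorem.
\end{proof}

\section{Structure of locally analytic vectors in the de Rham case}

\subsection{Orbit maps and the period matrix}
Let $x\in E_n$. We enlarge $K$ once more, so that the image of $I_K$ lies in $\Gamma_{n+2}$ and lifts to $\tilde G(\Qp)$ by the exponential. Since $\mu$ lifts, a theorem of Wintenberger \cite{Win97} (see also \cite[\S6]{Con11}) says that $\rho|_{I_K}$ has a lift to $\tilde G$ which is semistable, and crystalline if $\rho$ is. Two lifts agree on an open subgroup, so we can assume that ours is this one. From now on we write $G$ for $\tilde G$ and $\rho$ for this lift.

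Embed $G$ in some $\mathrm{SL}_h$. By a \emph{ball} we mean an affinoid $\Omega\subset G^\an$ defined by bounding the matrix entries by a power of $p$. Let
\[\cE=\varprojlim_\Omega\ \varinjlim_{r\to0}\ \OO(\Omega)\hot\Bt^{[0,r]}.\]
If $f\in\cE$, then for any $\Omega$ and $r$, the $\phi^j(f)$ with $j\gg0$ form a bounded sequence in $\OO(\Omega)\hot\Bt^{[0,r]}$. By theorem \ref{theo group} and Galois descent, the orbit map of $\phi^m(x)$ continues to an element of $\OO(\Omega)\hot E_n$ for $m\gg0$. Applying $\phi^{-m}$, we get $f_x\in\cE$ such that
\begin{equation}\label{eq orbit}
f_x(1)=x,\qquad g(f_x(\gamma))=f_x(\rho(g)\gamma)\quad(g\in I_K).
\end{equation}

Let $\pi$ be a uniformizer of $K$, let $u=[\pi^\flat]$, and write $g(u)=[\varepsilon]^{c(g)}u$. The fiber functor $\mathbf D_\st$ on the representations of $G$ is trivial over $F$, by Steinberg's theorem. Choose a trivialization in which the Frobenius is $b\sigma$ with $b$ decent \cite[1.8, 1.9]{RZ96}, and write the period matrix as $P\exp(N\log u)\in G(\B_\st)$. Here $N\in F\otimes\g$ is nilpotent, and it vanishes if and only if $V$ is crystalline. We have $P\in G(\B[1/t])$ and
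\begin{equation}\label{eq period}
g(P)=\rho(g)^{-1}P\exp(-c(g)tN),\qquad\phi(P)=Pb,\qquad\phi^s(P)=P\nu(p),
\end{equation}
for some $s\geq1$ and some cocharacter $\nu$ of $G$ fixed by $\sigma^s$. Let $q=p^s$, $\phi_q=\phi^s$ and $\sigma_q=\sigma^s$.

Fix an irrational number $r$ with $1/p<r<1$. Fix also $\tau\in I_K$ such that $\chi(\tau)=1$ and $c(\tau)=p^l$ for some $l\geq0$. The next lemma is a variant of a computation of Gao and Poyeton \cite{GP21}.

\begin{lemm}\label{lemm kummer}
Let $y=\sum_{a\in\Z[1/p]}y_au^a$, with $y_a\in F$, converge for $|\cdot|_r$. For $k\geq1$,
\[|(\tau-1)^ky|_r=\max_a\ |y_au^a|_r\cdot\big|[\varepsilon^{p^la}]-1\big|_r^k.\]
\end{lemm}
\begin{proof}
We have $(\tau-1)^ku^a=u^a([\varepsilon^{p^la}]-1)^k$, and it suffices to see that the nonzero terms have distinct norms. Let $i(a)=\min(v_p(a),-l-1)$. The Newton polygon of $[\varepsilon]-1$ shows that $|[\varepsilon^{p^la}]-1|_r\in p^{\Z}\cdot p^{-\beta(a)/r}$, where $\beta(a)=p^{i(a)+l+1}/(p-1)$. Also $|u|_r=p^{-1/er}$, where $e$ is the ramification index of $K$. As $r$ is irrational, we need the injectivity of $a\mapsto a+ek\beta(a)$. This map preserves $i(a)$, because $v_p(\beta(a))>i(a)$, and it is a translation on each fiber of $i$.
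\end{proof}

\subsection{Expansion of the orbit map}

\begin{defi}
An \emph{expansion} of $f\in\cE$ is a family $(\Psi_{a,i})_{a,i\in\Z}$ of analytic functions on $G_F^\an$, with $\Psi_{a,i}(\nu(z)h)=z^{-i}\Psi_{a,i}(h)$, which has the following property. For every ball $\Omega$, every $r'\in\{r,pr,p^2r,\dots\}$ and every large enough $j$,
\begin{equation}\label{eq exp}
\phi_q^j(f)(Ph)=\sum_{a,i}u^{aq^j}p^{ij}\,(\sigma_q^j\Psi_{a,i})(h)
\end{equation}
as a convergent series in $\OO(\Omega)\hot\Bt^{[r',r']}$.
\end{defi}

The left side makes sense because $t$ is a unit of $\Bt^{[r',r']}$.

\begin{prop}\label{prop exp}
After replacing $x$ by $\phi_q^j(x)$ for some $j$, the function $f_x$ has an expansion. If $N=0$, then $\Psi_{a,i}=0$ for $a\neq0$.
\end{prop}
\begin{proof}
Let $Q$ be the minimal polynomial of $\pi$ over $F$. The quotient $t/Q(u)$ is a unit of $\Bt^{[r,pr]}$. Choose a root of unity $\zeta$ of $p$-power order such that $Q(T)$ and $Q(\zeta T)$ are coprime. Let $A$ be the annulus $|u|_r\leq|T|\leq|u|_{pr}$ over $F$, and let $A'\subset A$ be defined by $|Q(T)|\geq p^{-k_0}$. For $k_0\gg0$, the space $A'$ is geometrically the complement of finitely many small open discs, which are disjoint from their translates by $\zeta$. Hence $A'$ and $A'\cap\zeta A'$ are connected, and $A=A'\cup\zeta A'$.

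Let $\mathbf R=\Bt^{[r,pr]}\langle p^{k_0}/Q(u)\rangle$, and let $I_\pi\subset I_K$ be the stabilizer of $\pi^\flat$. The field $\mathbf C_p^{I_\pi}$ is perfectoid, and its tilt is the completed perfection of $\overline{\mathbf F}_p(\!(\pi^\flat)\!)$. Functions on open subsets of the Fargues--Fontaine space satisfy pro-\'etale descent \cite[Prop.~19.5.3]{SW20}. Therefore, with $T=u$,
\[\mathbf R^{I_\pi}=\hat{\bigoplus}_{a\in\Z[1/p]\cap[0,1)}u^a\,\OO(A').\]
The restriction to radius $r$ is injective on this ring, as $A'$ is connected.

\emph{Step 1: the function does not have poles.} Fix a ball $\Omega$. We have $P\in G(\mathbf R)$, so for $m\gg0$ the function $\Psi^{(m)}(h)=\phi^m(f_x)(Ph)$ belongs to $\OO(\Omega)\hot\mathbf R$. By \eqref{eq orbit} and \eqref{eq period}, it is fixed by $I_\pi$ and
\begin{equation}\label{eq tau}
\tau^j\,\Psi^{(m)}(h)=\phi^m(f_x)\big(P\exp(-jp^ltN)\,h\big).
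\end{equation}
Given $R\geq1$, the right side is a power series in $j$ which converges for $|j|\leq R$, provided that $m\gg0$. Then $(\tau-1)^k\Psi^{(m)}=O(R^{-k})$. By lemma \ref{lemm kummer}, the expansion of $\Psi^{(m)}$ at radius $r$ only involves the $u^a$ with $|[\varepsilon^{p^la}]-1|_r\leq1/R$. If $R$ is large, these $a$ are integers divisible by the order of $\zeta$. Thus $\Psi^{(m)}$ is a function on $A'$ which agrees with its translate by $\zeta$ on $A'\cap\zeta A'$. It extends to $A$, and we get a single series
\begin{equation}\label{eq laurent}
\phi^m(f_x)(Ph)=\sum_{a\in\Z}u^a\,\Psi_a^{(m)}(h),\qquad\Psi_a^{(m)}\in F\hot\OO(\Omega),
\end{equation}
valid at both radii $r$ and $pr$. If $N=0$, only $a=0$ occurs, by \eqref{eq tau} and lemma \ref{lemm kummer}.

\emph{Step 2: the Frobenius.} Apply $\phi:\Bt^{[r,r]}\to\Bt^{[pr,pr]}$ to \eqref{eq laurent}, and compare with \eqref{eq laurent} for $m+1$. Setting $\Psi_a^{(m)}=0$ for $a\notin\Z$, we get for $m\gg0$
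\[\Psi_{pa}^{(m+1)}(bh)=(\sigma\Psi_a^{(m)})(h)\qquad(a\in\Z[1/p]).\]
This relation shows, by induction on $k$, that \eqref{eq laurent} holds at radius $p^kr$ for $m\gg0$. Iterating it gives $\Psi_{qa}^{(m+s)}(\nu(p)h)=(\sigma_q\Psi_a^{(m)})(h)$.

For $m\gg0$ and $h\in\Omega$, write the Laurent expansion
\[\Psi_a^{(m)}(\nu(z)h)=\sum_{i\in\Z}z^{-i}\,\Psi_{a,i}^{(m)}(h)\qquad(|p|\leq|z|\leq1).\]
Then $\Psi_{qa,i}^{(m+s)}=p^i\sigma_q\Psi_{a,i}^{(m)}$. For $a\in\Z[1/p]$, the function $\Psi_{a,i}=p^{-ij}\sigma_q^{-j}\Psi^{(js)}_{aq^j,i}$ is thus independent of $j\gg0$. As $\Omega$ is arbitrary, it is analytic on $G_F^\an$, and \eqref{eq exp} holds. On one fixed ball, $\Psi_{a,i}$ vanishes unless $a\in q^{-j_0}\Z$, for some $j_0$. The same is then true on $G_F^\an$, which is connected. It remains to replace $x$ by $\phi_q^{j_0}(x)$.
\end{proof}

The terms of \eqref{eq exp} are analytic functions of $P$, and could a priori have essential singularities at the zeros of $t$. We now rule this out.

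\begin{prop}\label{prop holo}
Let $(\Psi_{a,i})$ be an expansion of $f\in\cE$. Then $\Psi_{a,i}=0$ unless $a\geq0$ and $i\geq0$. Moreover, there are $y_{a,i}\in\cE$, with coefficients in $\bigcap_{r'}\Bt^{[0,r']}$, such that
\begin{equation}\label{eq y}
\phi_q^j(y_{a,i})(\gamma)=p^{ij}\,(\sigma_q^j\Psi_{a,i})(P^{-1}\gamma)
\end{equation}
for all $j\in\Z$, at each radius $r'=p^kr$ with $k\geq0$.
\end{prop}
\begin{proof}
Fix $\Omega$ and $r'$. The sequence $\phi_q^j(f)(P\nu(z)h)$ is bounded for $h\in\Omega$ and $|z|=1$. Cauchy's inequalities in $u$ and $z$ give
\begin{equation}\label{eq cauchy}
\|\Psi_{a,i}\|_\Omega\;p^{-ij}\,|u|_{r'}^{aq^j}\leq C\qquad(j\gg0),
\end{equation}
uniformly in $a$ and $i$. Letting $j\to\infty$, we see that $\Psi_{a,i}=0$ if $a<0$, or if $a=0$ and $i<0$. Now use \eqref{eq cauchy} at the radius $p^kr'$, where $|u|_{p^kr'}=|u|_{r'}^{1/p^k}$. It shows that at radius $r'$,
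\begin{equation}\label{eq tail}
\text{the sum of the terms of \eqref{eq exp} with }a\geq1\text{ is }O\big(|u|_{r'}^{\gamma q^j}\big)\text{ for every }\gamma<1.
\end{equation}

Suppose that some $\Psi_{0,i}$ is nonzero, and take $i$ minimal. Substitute $h=P^{-1}\gamma$ in \eqref{eq exp}. By \eqref{eq tail},
\[p^{-ij}\phi_q^j(f)(\gamma)=(\sigma_q^j\Psi_{0,i})(P^{-1}\gamma)+o(1).\]
Since $\sigma_q^{k!}$ tends pointwise to the identity on $F\hot\OO(\Omega)$, we get for every $j\in\Z$
\[p^{ij}\,(\sigma_q^j\Psi_{0,i})(P^{-1}\gamma)=\lim_{k\to\infty}p^{-i\,k!}\,\phi_q^{j+k!}(f)(\gamma).\]
The terms on the right have coefficients in $\Bt^{[0,r']}$, which is closed in $\Bt^{[r',r']}$. Hence $y_{0,i}=\lim_kp^{-i\,k!}\phi_q^{k!}(f)$ exists and satisfies \eqref{eq y}. Subtracting it from $f$ removes the term $\Psi_{0,i}$ from the expansion, so we obtain all the $y_{0,i}$ by induction.

By \eqref{eq exp} and \eqref{eq y}, the series $\sum_i\phi_q^j(y_{0,i})$ converges in $\OO(\Omega)\hot\Bt^{[0,r']}$ for $j\gg0$. Therefore $f'=f-\sum_iy_{0,i}$ belongs to $\cE$, and its expansion consists of the terms with $a\geq1$. By \eqref{eq tail} and lemma \ref{lemm div}, applied to the coordinates of $f'$ in a Banach basis of $\OO(\Omega)$, we have $f'/u\in\cE$. This function has the expansion $(\Psi_{a+1,i})_{a\geq0,\,i\in\Z}$, and we conclude by induction on $a$.
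\end{proof}

\begin{proof}[Proof of theorem \ref{theo main}, except for semisimple $V$]
Apply proposition \ref{prop holo} to $f_x$, and let $x_{a,i}=y_{a,i}(1)\in\B$. Let $K'_\infty=K_\infty(\pi^{1/p^\infty})$, and let $E'_{n'}$ be the corresponding spaces of analytic vectors. We compute at the radius $r'=p^2r$, which exceeds $p$. By \eqref{eq period},
\[g(P^{-1})=\exp(c(g)tN)\,P^{-1}\rho(g)\]
is a locally analytic function on the inertia group of $K'_\infty$. By \eqref{eq y}, there are thus $n'$, $C$ and a ball $\Omega$ such that $\phi_q^j(x_{a,i})\in E'_{n'}$ and
\[\|\phi_q^j(x_{a,i})\|_{n'}\leq Cp^{-ij}\|\Psi_{a,i}\|_\Omega\]
for all $a,i$ and all $j\in\Z$. We take $n'$ so large that proposition \ref{prop riesz} applies and that $\|u\|_{n'}=|u|\leq|u|_{r'}$. The bound for $j\to-\infty$ shows that $x_{a,i}\in(E'_{n'})^{\leq i/s}$, and the bound for $j\to+\infty$ shows that it has no component of smaller slope. So $x_{a,i}\in\PP_{i/s}(K'_\infty)$. By \eqref{eq exp} for $h=P^{-1}$ and $j\gg0$,
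\[\phi_q^j(x)=\sum_{a,i\geq0}u^{aq^j}\phi_q^j(x_{a,i}),\]
and the series converges in $E'_{n'}$. The terms with $a\geq1$ add up to a multiple of $u$, which is flat. By uniqueness, the $x_{0,i}$ are the terms of the asymptotic expansion of $x$. This proves (1). If $V$ is crystalline, then $N=0$ and only $a=0$ occurs.
\end{proof}

\subsection{The semisimple case}
By part (1) of the theorem, $\phi^m(x)-\sum_\lambda\phi^m(x_\lambda)$ is a flat locally analytic vector of $\B^H$. If $V$ is semisimple, so is its restriction to $I_K$, and $G$ is reductive. The next proposition therefore completes the proof of theorem \ref{theo main}.

\begin{prop}\label{prop reductive}
If $G$ is reductive, then every flat vector $x\in E_n$ is zero.
\end{prop}
\begin{proof}
We extend scalars to a finite extension $L$ of $\Qp$ which splits $G$. Let $\Omega$ be the unit ball. Let $\OO(G)_k$ be the space of polynomials of degree at most $k$ in the matrix entries, and let $e_\omega$ be the projector of $\OO(G)$ onto its isotypic part of highest weight $\omega$.

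We claim that if $\omega$ occurs in $\OO(G)_k$, with $k\geq1$, there is a central element $Z_{\omega,k}$ of the enveloping algebra which acts as $e_\omega$ on $\OO(G)_k$ and has norm at most $C^k$ on $\OO(\Omega)$, with $C$ independent of $\omega$ and $k$. Let $\varrho$ be half the sum of the positive roots, and let $(\lambda_i)$ be a basis of the cocharacters of a maximal torus. If $\omega'$ also occurs in $\OO(G)_k$ and $w$ is in the Weyl group, the integers $\langle w(\omega'+\varrho)-\omega-\varrho,\lambda_i\rangle$ lie in $[-c_1k,c_1k]$ for some constant $c_1$. They all vanish only when $w=1$ and $\omega'=\omega$. The invariant polynomial
\[\xi\longmapsto\sum_w\ \prod_i\ \prod_{0<|j|\leq c_1k}\Big(1-\frac{\langle w\xi-\omega-\varrho,\lambda_i\rangle}j\Big)\]
thus takes the value $\delta_{\omega\omega'}$ at $\omega'+\varrho$. It has degree $O(k)$, and it is bounded by $C^k$ on any fixed bounded set. The quotient map by the Weyl group is finite and surjective. So, as a polynomial in the basic invariants, it has degree $O(k)$ and coefficients bounded by $C^k$. The Harish-Chandra isomorphism gives $Z_{\omega,k}$.

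By theorem \ref{theo group} on a large ball, for $m\gg0$ we can write $f=\phi^m(f_x)=\sum_kf_k$, where $f_k\in\OO(G)_k\otimes E_n$ has flat coefficients and norm $O((2C)^{-k})$ on $\Omega$. Then $f_\omega=\sum_ke_\omega f_k$ converges, $f=\sum_\omega f_\omega$, and $f_\omega=\lim_kZ_{\omega,k}f$. The last formula shows that $f_\omega$ is equivariant under $\Gamma_{n+2}$, as $f$ is. The image of $e_\omega$ is finite dimensional, so the coefficients of $f_\omega$ generate a finite dimensional representation of $\Gamma$ over $L$. They are flat, so they vanish by lemma \ref{lemm P}. Hence $f=0$ and $x=0$.
\end{proof}

\section{Applications to finite height, and an example}

We say that an element of $\At^+$ is locally analytic if it is so in $\B$. This holds if it is locally analytic in $\Bt^{[r,r]}$ for some large $r$, and hence if it is locally analytic in $\At^\dagger$ in the sense of \cite{Poy24}.

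\begin{proof}[Proof of theorem \ref{theo appl} (1)]
The field $K_\infty K^\nr$ contains the cyclotomic $\Zp$-extension if and only if $\chi(H)$ is finite. In this case $\prod_{a\in\chi(H)}([\varepsilon]^a-1)$ is a locally analytic vector of $(\At^+)^H$ outside $F$.

Conversely, suppose that $\B^{H,\la}\neq F$. By local class field theory, $K_\infty\subset K^\nr(V)$, where $V$ is the Tate module of a Lubin--Tate group, which is crystalline. Since $\PP_0=F$, theorem \ref{theo main} shows that $\PP_\lambda\neq0$ for some $\lambda>0$. As $\Gamma$ is commutative, it has an eigenvector in $L\otimes\PP_\lambda$ for some finite $L/\Qp$, with eigenvalues in $L$. Choose a factor of $L\otimes\B$ in which this vector is nonzero. This factor is a domain, and the norm from it to $\B$ gives a nonzero eigenvector $y$ of positive slope, with eigenvalues in $L_0=L\cap F$. The group $\Gamma$ acts on $y'=\prod_{0\leq i<[L_0:\Qp]}\phi^i(y)$ by a character with values in $\Z_p^\times$. This character of $I_K$ is crystalline, so it equals $\chi^k$ for some $k$, and $y'\in Ft^k$. The slope of $y'$ is positive, so $k>0$. As $\chi^k$ is trivial on $H$, the group $\chi(H)$ is finite.
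\end{proof}

Part (2) of theorem \ref{theo appl} follows from the next result and from theorem \ref{theo main} (2), which says that a nonzero Jacobian is not flat when $V$ is semisimple.

\begin{theo}
Let $V$ be a de Rham representation and let $K_\infty=K(V,\mu_{p^\infty})$. Then $V$ is potentially crystalline if and only if $\B^H$ has analytic coordinates whose Jacobian is not flat. If $K/\Qp$ is unramified and $V$ is crystalline, then $(\At^+)^H$ has analytic coordinates.
\end{theo}
\begin{proof}
Suppose that the Jacobian of $x_1,\dots,x_d\in E_n$ is not flat. For $\kappa\gg0$, their projections $y_1,\dots,y_d$ to $E_n^{\leq\kappa}$ have a nonzero Jacobian. Let $y$ be one of them, and enlarge $K$ as in \S6. Since $y\in\phi^m(E_n)$ for all $m$, the function $f_y$ has coefficients in $\B$ on every ball. Step 1 of the proof of proposition \ref{prop exp} thus applies with $m=0$ and every $R$, and shows that $f_y(Ph)$ does not involve $u$. It is then fixed by $\tau$. Differentiating \eqref{eq tau} in $j$ and taking $h=P^{-1}$, we find that $\Ad(P)N\in\B[1/t]\otimes\g$ kills $y$. This holds for all the $y_j$, so $N=0$ and $V$ is potentially crystalline.

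Conversely, suppose that $V$ is crystalline over a finite Galois extension $L/K$, with period matrix $P$. For $k\gg0$, the entries of $t^kP$ belong to $\PP(LK_\infty)$, and so does $t$. An element $Y$ of $\mathrm{Frac}(\B)\otimes\g$ which kills them satisfies $d\chi(Y)=0$ and $d\rho(Y)P=0$, so $Y=0$. Now $\PP(K_\infty)$ is the ring of invariants of a finite group acting on $\PP(LK_\infty)$. A derivation which kills the former ring therefore kills the latter. Hence $\PP(K_\infty)$ contains analytic coordinates, and their Jacobian is not flat by lemma \ref{lemm P}.

Finally, if $K/\Qp$ is unramified and $V$ is crystalline, then $V$ has finite height \cite{Col99}: its cyclotomic $(\phi,\Gamma)$-module has a basis whose matrix $M$ has entries in $\At^+$. These entries are fixed by $H$ and locally analytic, $\det M\neq0$, and \eqref{eq M} holds. So $[\varepsilon]-1$ and $d-1$ suitable entries of $M$ are analytic coordinates.
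\end{proof}

We end by showing that theorem \ref{theo main} does not extend to all $p$-adic Lie extensions.

\begin{exem}\label{exem}
Let $K=\Qp$ and $T=[\varepsilon]-1$. By successive approximation, there is $w\in\At^+\setminus p\At^+$ such that $\phi(w)=Tw$. Write $g(T)=\chi(g)Tv_g$ with $v_g\in1+T\Zp[\![T]\!]$, and define $\omega_g$ by
\[g(w)=\omega_g\cdot w\cdot\prod_{j\geq0}\phi^j(v_g)^{-1}.\]
Then $\phi(\omega_g)=\chi(g)\omega_g$. So $g\mapsto\omega_g$ is a cocycle with values in the two dimensional compact $p$-adic Lie group $\{\omega\in\OO_F^\times:\sigma(\omega)/\omega\in\Z_p^\times\}$. This cocycle, the Galois action on this group and $\chi$ together cut out a $p$-adic Lie extension, for which $w$ is locally analytic by the formula above. We have
\[|\phi^j(w)|=|w|\prod_{0\leq i<j}|\phi^i(T)|=p^{-j^2/2+O(j)}.\]
Thus $w$ is flat, but it decays too slowly for any $\phi^m(w)$ to be divisible by an element $[\pi^\flat]$.
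\end{exem}

\end{document}
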